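\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\wt}{\operatorname{wt}}

\title{Counting Graph States up to Local Equivalence,\\
and the Frequency of Counterexamples to the LU--LC Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The local Clifford (LC) classes of stabilizer states on $n$ qubits are double cosets in $Sp_{2n}(\F)$. We answer two questions by studying the double coset of a random element. 1) The number of classes is asymptotic to $6^{-n}\prod_{i\le n}(2^i+1)$, and to this divided by $n!$ for unlabeled qubits. The same holds for local unitary (LU) classes. 2) The proportion of stabilizer states that violate the LU--LC conjecture is asymptotic to $2^{210}(3n)^{28}2^{-21n}/|Sp_6(\F)|$. Almost all violations come from a single configuration, a quadric with $28$ points.
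\end{abstract}

\section{Introduction}

In how many different ways can a graph state on $n$ qubits be entangled? Graph states, and the slightly more general stabilizer states, are the standard examples of multipartite entanglement; \cite{HDERVB} and \cite{ClaudetThesis} are surveys. Two of them carry the same entanglement if a product $U_1\otimes\dots\otimes U_n$ of one-qubit unitaries takes one to the other. This is \emph{LU equivalence}. If the $U_i$ can be taken from the finite Clifford group, the states are \emph{LC equivalent}. The LC classes are also the classes of graphs under local complementation and, when relabeling is allowed, the classes of self-dual additive codes over $\mathbb{F}_4$.

The LU--LC conjecture asserted that the two relations agree. Ji, Chen, Wei and Ying \cite{JCWY} refuted it with an example on $27$ qubits. Call a stabilizer state \emph{exceptional} if it is LU equivalent, but not LC equivalent, to some stabilizer state. Two questions remain: how many classes are there, and how common are exceptional states? Both are answered here asymptotically.

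\begin{itemize}
\item Let $\gamma=\prod_{i\ge1}(1+2^{-i})=2.384\ldots$. For either relation, the numbers of classes with labeled and unlabeled qubits are asymptotic to
\begin{equation}\label{eq:introcount}
\gamma\,\frac{2^{n(n+1)/2}}{6^n}\qquad\text{and}\qquad \gamma\,\frac{2^{n(n+1)/2}}{6^n\,n!}.
\end{equation}
Theorem \ref{thm:count} and Corollary \ref{cor:LU} also give the second-order terms. The earlier results were the estimate $2^{n^2/2-O(n)}$ for labeled LC classes \cite{BB} and a lower bound for unlabeled LC classes \cite{DP}.

\item A uniformly random stabilizer state is exceptional with probability
\begin{equation}\label{eq:introprob}
\bigl(1+O(1/n)\bigr)\,\frac{2^{210}\,(3n)^{28}}{1451520}\;2^{-21n}.
\end{equation}
See Theorem \ref{thm:main}. For the graph state of a uniformly random graph only the constant changes. The numbers $28$, $21$ and $1451520$ are the length, the redundancy and the number of automorphisms of one binary code. The proof shows that this code accounts for almost all exceptional states.
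\end{itemize}

Section 2 sets up the double cosets and states the quoted results. Section 3 counts LC classes. Section 4 proves \eqref{eq:introprob}, deduces the count of LU classes and lists some open problems. Sections 3 and 4 each begin with an account of earlier work.

\section{Background}

Throughout, $O^*(f)$ means $O(n^Af)$ for an absolute constant $A$. States are taken up to a scalar.

\subsection{Stabilizer states and double cosets}

The material here is standard; see \cite{HDERVB}. Let $V=V_1\oplus\dots\oplus V_n$ with $V_i=\F^2$. Write vectors as $(x,z)$ with $x,z\in\F^n$, and use the symplectic form $x\cdot z'+x'\cdot z$. The vector $(x,z)$ stands for the Pauli operator $X^xZ^z$. A \emph{Lagrangian} is a subspace $L$ with $L=L^\perp$. A state $\psi$ is a \emph{stabilizer state} if
\[
L(\psi)=\{(x,z): X^xZ^z\psi \text{ is a multiple of } \psi\}
\]
is a Lagrangian. Each Lagrangian comes from $2^n$ states, and these form one orbit of the Pauli group.

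Local Clifford operators act on $V$ through $H=Sp_2(\F)^n\cong S_3^n$. So LC classes are $H$-orbits on Lagrangians. The group $G=Sp_{2n}(\F)$ is transitive on Lagrangians. If $P$ is the stabilizer of one of them, the LC classes are the double cosets $H\backslash G/P$. For unlabeled qubits, replace $H$ by $\widehat H=H\rtimes S_n$.

A graph with adjacency matrix $\Gamma$ gives the Lagrangian $\{(x,\Gamma x)\}$. Every $H$-orbit contains a graph, and two graphs lie in the same orbit exactly when they differ by local complementations \cite{Bouchet}, \cite{VDD04}.

There are $N_n=\prod_{i=1}^n(2^i+1)$ Lagrangians. From now on $\P$ refers to a uniformly random Lagrangian $L$. Let $D$ be an isotropic subspace of dimension $d$. Given that $D\subset L$, the quotient $L/D$ is a uniform Lagrangian of $D^\perp/D$, and
\begin{equation}\label{eq:contain}
\P(D\subset L)=\frac{N_{n-d}}{N_n}\le 2^{-dn+\binom d2}.
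\end{equation}
For fixed $d$ the two sides agree up to a factor $1+O(2^{-n})$. We also use that $\F^s$ has at most $4\cdot2^{d(s-d)}$ subspaces of dimension $d$.

\subsection{Local unitaries}

For $b\in\F$, let $|b|\in\{0,1\}$ be the corresponding integer.

\begin{fact}[Dehaene and De Moor \cite{DD}]\label{fact:form}
The support of a stabilizer state in the basis $\{|x\rangle: x\in\F^n\}$ is an affine subspace. If it is a linear subspace $E$, the state is
\[
\sum_{x\in E} i^{|\lambda(x)|}(-1)^{\eta(x)}|x\rangle
\]
for a linear form $\lambda$ and a quadratic form $\eta$ on $E$.
\end{fact}

In this situation $(0,z)\in L(\psi)$ if and only if $z\cdot x=0$ for all $x\in E$.

\begin{fact}[Gross and Van den Nest \cite{GV}]\label{fact:diag}
If the stabilizer states $\psi,\psi'$ are LU equivalent, there are local Clifford operators $R,R'$ and a tensor product $\Delta$ of diagonal one-qubit unitaries with $R'\psi'=\Delta R\psi$.
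\end{fact}

\subsection{Reed--Muller codes and products of codes}

Call $\Omega\subset\F^m$ \emph{$j$-null} if every polynomial of degree at most $j$ sums to zero over $\Omega$. This property is unaffected by affine embeddings. It says that the indicator of $\Omega$ lies in the Reed--Muller code $RM(m-j-1,m)$. Hence (\cite{MS}, Chapter 13)
\begin{equation}\label{eq:minwt}
\text{a nonempty $j$-null set has at least $2^{j+1}$ points,}
\end{equation}
with equality only for affine subspaces of dimension $j+1$, called $(j+1)$-flats.

Kasami and Tokura \cite{KT} classified the words of weight less than twice the minimum. In $RM(r,r+4)$ with $r\ge2$, a word of weight strictly between $16$ and $32$ is affinely equivalent either to a sum of two monomials of degree $r$, or to
\[
x_1\cdots x_{r-2}\,(x_{r-1}x_r+x_{r+1}x_{r+2}+x_{r+3}x_{r+4}).
\]
Put
\[
Q=\{v\in\F^6:q(v)=1\},\qquad q(v)=v_1v_2+v_3v_4+v_5v_6 .
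\]
Then $|Q|=28$, and the classification reads as follows.

\begin{fact}[Kasami and Tokura]\label{fact:KT}
A nonempty $3$-null set with fewer than $32$ points is a $4$-flat, a symmetric difference of two $4$-flats, or the image of $Q$ under an affine embedding.
\end{fact}

For a linear code $B\subset\F^\Omega$, let $B^2$ be the span of the pointwise products of two words. The next result is a case of Kneser's theorem for codes.

\begin{fact}[Mirandola and Z\'emor \cite{MZ}]\label{fact:kneser}
Suppose $B$ contains the all-ones word, and let $h$ be the dimension of the algebra $\{y\in\F^\Omega: yB^2\subset B^2\}$. Then $\dim B^2\ge2\dim B-h$.
\end{fact}

\section{The number of double cosets}

\subsection{Introduction}

Let $K$ be $H$ or $\widehat H$. The orbit counting lemma gives
\begin{equation}\label{eq:burnside}
|K\backslash G/P|=\frac{N_n}{|K|}\sum_{u\in K}\P(uL=L).
\end{equation}
The term $u=1$ gives the lower bound of Danielsen and Parker \cite{DP}. We show that the other terms are negligible, so almost every double coset has the largest conceivable size $|K||P|$. This is the method of Wild \cite{Wild} for binary linear codes and of Hou \cite{Hou} for binary self-dual codes. A single given class is much harder to measure: counting the graphs in it is \#P-complete \cite{DHW}.

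\begin{example}
Hein, Eisert and Briegel \cite{HEB} listed the classes for $n\le7$, and Danielsen and Parker reached $n=12$. The last three counts compare with the lower bound as follows.
\begin{center}
\begin{tabular}{c|ccc}
$n$ & 10 & 11 & 12\\ \hline
$|\widehat H\backslash G/P|$ & 3990 & 45144 & 1323363\\
ratio to $N_n/(6^nn!)$ & 10.2 & 3.7 & 1.9
\end{tabular}
\end{center}
\end{example}

\subsection{Fixed Lagrangians}

The following estimate is used again in Section 4.

\begin{lemma}\label{lem:fix}
Let $u\in Sp_{2m}(\F)$ and let $r\ge1$ be the rank of $u-1$. Let $L$ be a uniform Lagrangian of $\F^{2m}$.
\begin{enumerate}[(a)]
\item With $j=\lceil r/2\rceil$, we have $\P(uL=L)\le4\cdot2^{-j(m-3j/2)}$.
\item There are absolute constants $c_0,\epsilon>0$ with $\P(uL=L)\le c_02^{-\epsilon rm}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ be the image of $u-1$. The kernel of $u-1$ is $W^\perp$, and $L\cap W^\perp=(L+W)^\perp$ has dimension $m-r+\dim(L\cap W)$. So $(u-1)L$ has dimension $r-\dim(L\cap W)$. If $uL=L$ then $(u-1)L\subset L\cap W$, which forces
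\begin{equation}\label{eq:half}
\dim(L\cap W)\ge j.
\end{equation}
The space $W$ has at most $4\cdot2^{j^2}$ subspaces of dimension $j$. Now \eqref{eq:contain} gives (a).

For (b) we may assume that $m$ is large. If $r\le m/2$ then $3j/2\le m/2$, and (a) gives the bound $4\cdot2^{-rm/4}$.

Suppose $r>m/2$. We expose $L$ in $\lfloor m/16\rfloor$ rounds. At the start of a round, $L$ is conditionally uniform among the Lagrangians containing a known subspace $F$ of dimension $e\le m/8$. Initially $F=0$. Choose $v$ uniformly in $L\setminus F$. By Witt's theorem, $v$ is uniform in $F^\perp\setminus F$. Given $v$, the space $L$ is uniform among the Lagrangians containing $F'=F+\langle v\rangle$. If $uv\notin L$, stop. Otherwise continue with $F'+\langle uv\rangle$ in place of $F$. When $uL=L$ the process never stops.

If $uv\in F'$, then $uv\in F$ or $(u-1)v\in F$. This has probability at most
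\[
\frac{2^e+2^{e+2m-r}}{2^{2m-e}-2^e}\le2^{2e+2-r}\le2^{2-m/4}.
\]
If $uv\notin F'$, the chance that $uv\in L$ is at most $2^{-(m-e-1)}$. So each round is survived with conditional probability at most $2^{3-m/4}$, and
\[
\P(uL=L)\le2^{(3-m/4)\lfloor m/16\rfloor}.
\]
Since $r\le2m$, this proves (b).
\end{proof}

\subsection{The count}

For $u\in\widehat H$, let $t(u)$ be the number of planes $V_i$ on which $u$ is not the identity. At most $(6n)^t$ elements have $t(u)=t$. If $u$ permutes $a\ge2$ planes cyclically, then $u-1$ has rank at least $2a-2\ge a$ on their sum. Therefore $t(u)\le\operatorname{rank}(u-1)\le2t(u)$. By Lemma \ref{lem:fix}(b), there is an absolute constant $t_0$ such that
\begin{equation}\label{eq:tail}
\sum_{u\in\widehat H:\ t(u)>t_0}\P(uL=L)\le c_0\sum_{t>t_0}(6n2^{-\epsilon n})^t=O(2^{-21n}).
\end{equation}

\begin{theorem}\label{thm:count}
As $n\to\infty$,
\begin{align*}
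|H\backslash G/P|&=\frac{N_n}{6^n}\left(1+\frac{3n+9\binom n2}{2^n}+O^*(4^{-n})\right),\\
|\widehat H\backslash G/P|&=\frac{N_n}{6^nn!}\left(1+\frac{3n+27\binom n2}{2^n}+O^*(4^{-n})\right).
\end{align*}
\end{theorem}

\begin{proof}
We estimate the sum in \eqref{eq:burnside}, with $r$ and $W$ as in Lemma \ref{lem:fix}. By \eqref{eq:tail} and Lemma \ref{lem:fix}(a), the elements with $r\ge3$ contribute $O^*(4^{-n})$.

There are $O(n^2)$ elements $u$ with $r\in\{1,2\}$. Call $w\ne0$ a \emph{center} of $u\neq1$ if $(u-1)w^\perp\subset\langle w\rangle$. If $w$ is a center, then $r\le2$ and $w\in W$. (If $u$ is the identity on $w^\perp$, then $W=\langle w\rangle$.) A Lagrangian that contains a center $w$ lies in $w^\perp$, so it is fixed by $u$.

Conversely, suppose $r\le2$ and $uL=L$. The event $\dim(L\cap W)=2$ has probability $O(4^{-n})$. Outside it, \eqref{eq:half} gives $L\cap W=\langle w\rangle$ for some $w\neq0$. If $r=1$, then $w$ is a center. If $r=2$, the preimage of $\langle w\rangle$ under $u-1$ is a hyperplane containing $L+W^\perp=w^\perp$, and again $w$ is a center. Thus
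\[
\P(uL=L)=2^{-n}\cdot\#\{\text{centers of }u\}+O(4^{-n}).
\]

It remains to count the pairs $(u,w)$. Since $t(u)\le2$, a center is supported on one or two planes. For given $w$, we need the number of $u\neq1$ that fix $w$ and act trivially on $w^\perp/\langle w\rangle$. Such a $u$ is the identity on the planes outside the support of $w$.

There are $3n$ vectors $w$ supported on one plane, and each is the center of one transvection. There are $9\binom n2$ vectors $w=w_1+w_2$ supported on two planes. The stabilizer of such a $w$ in $S_3\wr S_2$ has order $8$. It is generated by the transvections along $w_1$ and $w_2$ and by an involution exchanging the two planes. On $w^\perp/\langle w\rangle$ the exchange is trivial, and the two transvections induce the same nontrivial map. The kernel of this action therefore has order $4$, and it meets $H$ in a subgroup of order $2$. So there are $3n+27\binom n2$ pairs for $\widehat H$ and $3n+9\binom n2$ pairs for $H$.
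\end{proof}

\section{Local unitary equivalence and the $28$-point quadric}

\subsection{Introduction}

The question of this section is how likely a random Lagrangian is to be exceptional. This makes sense because being exceptional depends only on the $H$-orbit of $L(\psi)$. We know of no earlier estimate of this probability. There is a good deal of structural work.

\begin{itemize}
\item Van den Nest, Dehaene and De Moor \cite{VDD05} gave a condition on minimal supports under which a state is not exceptional. Zeng, Chung, Cross and Chuang \cite{ZCCC} treated graphs with no cycles of length $3$ or $4$.
\item Tsimakuridze and G\"uhne \cite{TG} explained the example of \cite{JCWY} and constructed others, including one on $28$ qubits. The code in Example \ref{ex:quadric} is the one underlying their $28$-qubit example.
\item Claudet and Perdrix \cite{CP} described LU equivalence by generalized local complementations, which correspond to rotations through dyadic angles. Claudet \cite{Claudet27} used triorthogonal and Reed--Muller codes to show that exceptional states need $27$ qubits. The link between diagonal gates and these codes is developed in \cite{BH}, \cite{AM}, \cite{NH}. Our reduction to null sets follows this line of ideas.
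\item Zhang \cite{Zhang} gave a polynomial-time algorithm for LU equivalence of graph states. It also decides whether a given graph state is exceptional.
\end{itemize}

By \eqref{eq:contain}, the cost of a configuration in a random Lagrangian is governed by the dimension of the subspace it prescribes, rather than by the number of qubits it occupies. So the work here is to find the least such dimension over configurations of all sizes. We then show that the cheapest configuration still gives an exceptional state when the rest of the Lagrangian is random.

For $\Omega\subset\F^m$, let $A(\Omega)\subset\F^\Omega$ be the code of affine functions restricted to $\Omega$.

\begin{example}\label{ex:quadric}
Let $C=A(Q)$. The indicator $q$ of $Q$ has degree $2$, so $Q$ is $3$-null. A nonempty $3$-null subset of $\F^5$ has $16$ or $32$ points, so $Q$ affinely spans $\F^6$. Thus $\dim C=7$ and $\dim C^\perp=21$. The code $C^\perp$ contains the all-ones word.

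The permutations of $Q$ that preserve $C$ are the affine bijections $v\mapsto Mv+b$ that preserve $q$. Here $M$ must preserve the polar form of $q$. For each $M\in Sp_6(\F)$ there is a unique $b$ making $q(Mv+b)+q(v)$ constant. The constant is $0$ because $|Q|\ne32$. So $C$ has $|Sp_6(\F)|=1451520$ automorphisms.

The generators $1,v_1,\dots,v_6$ of $C$ have weights $28,16,\dots,16$. Products of two or three words have even weight. From $\wt(x+y)=\wt(x)+\wt(y)-2\wt(xy)$ it follows that all weights in $C$ are divisible by $4$, and that
\[
\varphi(x)=\wt(x)/4\bmod2
\]
is a quadratic form on $C$ with polar form $\beta(x,y)=\wt(xy)/2\bmod2$.

We will need the following property:
\begin{equation}\label{eq:notdiag}
\text{there is no }\sigma\in\F^Q\text{ with }\beta(x,y)=\sum_{v\in Q}\sigma_v\,x(v)y(v)\text{ for all }x,y\in C.
\end{equation}
To see it, evaluate $\beta(1,1)+\beta(v_1,v_2)+\beta(v_3,v_4)+\beta(v_5,v_6)$. For a form as in \eqref{eq:notdiag} the value is $\sum_{v\in Q}\sigma_v(1+q(v))=0$. But ten points of $Q$ have $v_1=v_2=1$, and similarly for the other two pairs. So the actual value is $14+5+5+5\equiv1\pmod 2$.
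\end{example}

Choose a set $S$ of $s$ qubits, a nonzero vector $\alpha_i\in V_i$ (an \emph{axis}) for each $i\in S$, and a code $D_0\subset\F^S$ of dimension $d$. Call
\[
D=\Bigl\{\sum_{i\in S}z_i\alpha_i:z\in D_0\Bigr\}
\]
an \emph{axial subspace of type $(s,d)$}. It is isotropic. Call it a \emph{quadric subspace} if $s=28$ and some bijection $S\to Q$ takes $D_0$ to $C^\perp$. Both notions are invariant under $H$.

\subsection{Diagonal gates and null sets}

The first step is to show that large null sets prescribe large subspaces.

\begin{lemma}\label{lem:redundancy}
Let $\Omega$ be a $3$-null set with $|\Omega|\ge32$, and let $a=\dim A(\Omega)$. Then
\[
|\Omega|-a\ge\max(22,a).
\]
\end{lemma}

\begin{proof}
Write $A=A(\Omega)$. Since $\Omega$ is $3$-null, $A\subset A^2\subset A^\perp$. So $|\Omega|-a\ge\dim A^2\ge a$. If $a\le10$ we are done. Suppose $a\ge11$. We show that $\dim A^2\ge22$.

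In the affine span of $\Omega$, take a hyperplane spanned by points of $\Omega$. Let $\Omega_0$ be the set of points of $\Omega$ on it and $\Omega_1$ the set of the others. Both sets are nonempty. Their indicators lie in $A$, so both are $2$-null. By \eqref{eq:minwt}, $|\Omega_1|\ge8$, and hence $\dim A(\Omega_1)\ge4$.

Put $B=A(\Omega_0)$, so that $\dim B=a-1$. Restriction maps $A^2$ onto $B^2$, and its kernel contains $\mathbf 1_{\Omega_1}A$. Therefore
\[
\dim A^2\ge4+\dim B^2 .
\]

The algebra in Fact \ref{fact:kneser} is a unital subalgebra of $\F^{\Omega_0}$. It is therefore spanned by the indicators of the blocks of a partition of $\Omega_0$ into $h$ parts, and $B^2$ is the direct sum of its restrictions to the blocks. Every word of $B^2$ has even weight, so each block is $2$-null and has at least $8$ points.

By \eqref{eq:minwt}, the evaluations at any $7$ points are linearly independent on polynomials of degree at most $2$. So $\dim B^2\ge7h$. Together with Fact \ref{fact:kneser}, this gives
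\[
\dim B^2\ge\tfrac74(a-1)>17.
\]
Hence $\dim A^2\ge22$.
\end{proof}

\begin{proposition}\label{prop:structure}
If $\psi$ is exceptional, then $L(\psi)$ contains one of the following:
\begin{enumerate}[(a)]
\item a quadric subspace;
\item an axial subspace of type $(27,21)$;
\item an axial subspace of type $(s,d)$ with $d\ge22$ and $s\le2d$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\psi'$ be a stabilizer state that is LU but not LC equivalent to $\psi$. The conclusion is invariant under $H$. By Fact \ref{fact:diag} we may therefore assume
\[
\psi'=\Delta\psi,\qquad \Delta=\bigotimes_{k=1}^n\operatorname{diag}(1,e^{2\pi i\theta_k}),\qquad\theta_k\in\R/\Z .
\]
After applying the same operator $X^x$ to both states, we may also assume that their common support is a linear subspace $E$. Let $\ell_k\in E^*$ be the $k$th coordinate function. The state $\psi'$ depends on the $\theta_k$ only through
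\[
f(x)=\sum_k\theta_k|\ell_k(x)|\in\R/\Z,\qquad x\in E.
\]
By merging equal functionals and discarding the zero functional, we arrange that the $\ell_k$ with $\theta_k\ne0$ are distinct and nonzero.

Write $\partial_yf(x)=f(x+y)-f(x)$. For a linear form $\ell$, the identity $|\ell|=(1-(-1)^\ell)/2$ gives
\begin{equation}\label{eq:diff}
\partial_{y_1}\cdots\partial_{y_j}|\ell|\,(x)=\pm2^{j-1}|\ell(y_1)|\cdots|\ell(y_j)|.
\end{equation}
By Fact \ref{fact:form}, $f$ is a difference of two functions of the form $|\lambda|/4+|\eta|/2$. So $4f=0$, and all third differences of $f$ vanish in $\R/\Z$. If $\theta_k\ne0$, orthogonality of characters gives
\[
\sum_{x\in E}(-1)^{\ell_k(x)}f(x)=-\frac{|E|}2\,\theta_k .
\]
Hence the order of each $\theta_k$ is a power of $2$. Let $2^j$ be the largest of these orders, and let $S$ be the set of $k$ that attain it. If $j\le2$, then $\Delta$ is a local Clifford operator. So $j\ge3$.

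Apply \eqref{eq:diff} to the $j$th differences of $f$. The terms with $k\notin S$ vanish, and we get
\[
\sum_{k\in S}\ell_k(y_1)\cdots\ell_k(y_j)=0\quad\text{in }\F,\qquad\text{for all }y_1,\dots,y_j\in E.
\]
Let $\Omega\subset E^*$ consist of the $\ell_k$ with $k\in S$, together with $0$ if $|S|$ is odd. The $y$'s may be repeated, and $|\Omega|$ is even. So $\Omega$ is $j$-null, and in particular $3$-null.

The linear relations among the $\ell_k$ with $k\in S$ form a code $D_0\subset\F^S$. The vectors $(0,z)$ with $z\in D_0$ lie in $L(\psi)$. They form an axial subspace of type $(s,d)$, where $s=|S|$ and $s-d$ is the rank of these $\ell_k$. Put $a=\dim A(\Omega)$. There are three possibilities:
\begin{center}
\begin{tabular}{l|ccc}
 & $s$ & $s-d$ & $d$\\ \hline
$0$ is outside the affine span of $\Omega$ & $|\Omega|$ & $a$ & $|\Omega|-a$\\
$0\in\Omega$ & $|\Omega|-1$ & $a-1$ & $|\Omega|-a$\\
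$0$ is in the affine span but not in $\Omega$ & $|\Omega|$ & $a-1$ & $|\Omega|-a+1$
\end{tabular}
\end{center}
If $|\Omega|\ge32$, Lemma \ref{lem:redundancy} gives (c) in each row.

Suppose $|\Omega|<32$. Then $j=3$ by \eqref{eq:minwt}, and Fact \ref{fact:KT} applies. If $\Omega$ is a copy of $Q$, the three rows give (a), (b) and (c) respectively. For the first row, note that every affine function on $\Omega$ is then the restriction of a linear one, so $D_0=A(\Omega)^\perp$.

In the remaining case $\Omega=F_1\triangle F_2$, where $F_1$ is a $4$-flat and $F_2$ is a $4$-flat or empty. For a $4$-flat $F\subset E^*$ and $x\in E$, the number of $\ell\in F$ with $\ell(x)=1$ is $0$, $8$ or $16$. Hence
\[
\sum_{\ell\in F_1\setminus F_2}\frac{|\ell|}8-\sum_{\ell\in F_2\setminus F_1}\frac{|\ell|}8=0\quad\text{in }\R/\Z .
\]
So we can add $\pm1/8$ to each $\theta_k$ with $k\in S$ without changing $f$. Afterwards every $\theta_k$ is a multiple of $1/4$. Then $\psi'$ is LC equivalent to $\psi$, a contradiction.
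\end{proof}

\subsection{The chance of an exceptional state}

The next result is a converse to Proposition \ref{prop:structure}(a) that holds with high probability.

\begin{proposition}\label{prop:converse}
Let $D$ be a quadric subspace. Given $D\subset L$, the probability that $L$ contains no other quadric subspace and is not exceptional is $O(2^{-\epsilon n})$.
\end{proposition}

\begin{proof}
Identify the support $S$ of $D$ with $Q$. After applying an element of $H$, we may assume $D=\{(0,z):z\in C^\perp\}$. Extend the form $\varphi$ of Example \ref{ex:quadric} to a quadratic form on $\F^S$, with polar matrix $M$. The operator $|x\rangle\mapsto(-1)^{\varphi(x_S)}|x\rangle$ is a product of $Z$ gates and controlled-$Z$ gates. It is therefore a Clifford operator. It acts on $V$ by
\[
g(x,z)=(x,z+Mx_S).
\]

Let $L\supset D$. Choose $\psi$ with $L(\psi)=L$ whose support is a linear subspace. Every $x$ in the support has $x_S\in C$. Apply $\operatorname{diag}(1,e^{\pi i/4})$ to each qubit of $S$. This multiplies $|x\rangle$ by $e^{\pi i\wt(x_S)/4}=(-1)^{\varphi(x_S)}$. So $\psi$ is LU equivalent to a stabilizer state with Lagrangian $gL$.

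Suppose that $L$ is not exceptional and contains no other quadric subspace. Then $gL=hL$ for some $h\in H$. Since $gD=D$, the quadric subspace $h^{-1}D$ lies in $L$. So $hD=D$. The code $C^\perp$ has full support, so $h$ fixes each axis of $D$. Thus $h$ acts on $V_i$, for $i\in S$, by $(x_i,z_i)\mapsto(x_i,z_i+\sigma_ix_i)$ with $\sigma_i\in\F$.

The map $u=g^{-1}h$ preserves $D$ and fixes $L$. It acts on
\[
D^\perp/D=\bigl(C\oplus\F^S/C^\perp\bigr)\oplus\bigoplus_{i\notin S}V_i ,
\]
preserving both summands. On the first summand it sends $(x,z)$ to $(x,z+(M+\operatorname{diag}\sigma)x)$. By \eqref{eq:notdiag}, this is not the identity. So if $h$ is nontrivial on $t$ planes outside $S$, then $u-1$ has rank at least $t+1$ on $D^\perp/D$.

For each $t$ there are at most $2^{28}(5n)^t$ such elements $h$. The Lagrangian $L/D$ is uniform in $D^\perp/D$. By Lemma \ref{lem:fix}(b), the probability in question is at most
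\[
\sum_{t\ge0}2^{28}(5n)^t\,c_0\,2^{-\epsilon(t+1)(n-21)}=O(2^{-\epsilon n}).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
A uniformly random stabilizer state on $n$ qubits is exceptional with probability
\[
\bigl(1+O(1/n)\bigr)\,\frac{2^{210}(3n)^{28}}{|Sp_6(\F)|}\;2^{-21n}.
\]
Outside an event of probability $O(n^{27}2^{-21n})$, the state is exceptional if and only if its Lagrangian contains a quadric subspace.
\end{theorem}

\begin{proof}
Let $Y$ be the number of quadric subspaces in $L$. Since $C^\perp$ has full support, a quadric subspace determines its qubits and its axes. By Example \ref{ex:quadric}, $V$ has
\[
\binom n{28}\,3^{28}\,\frac{28!}{|Sp_6(\F)|}
\]
quadric subspaces. As $\binom{21}2=210$, formula \eqref{eq:contain} shows that $\E Y$ has the asymptotic value in the statement. Two distinct quadric subspaces span a space of dimension between $22$ and $42$, so
\begin{equation}\label{eq:pairs}
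\E\,Y(Y-1)=O(n^{56}2^{-22n}).
\end{equation}
Hence $\P(Y\ge1)=\E Y+O^*(2^{-22n})$. It remains to prove the second assertion.

By \eqref{eq:pairs} and Proposition \ref{prop:converse},
\[
\P(Y\ge1\text{ and }L\text{ is not exceptional})=O^*(2^{-22n})+O(2^{-\epsilon n}\,\E Y).
\]
In the other direction, suppose $L$ is exceptional and $Y=0$. Then case (b) or (c) of Proposition \ref{prop:structure} holds. By \eqref{eq:contain}, the chance that $L$ contains an axial subspace of type $(s,d)$ is at most
\begin{equation}\label{eq:axial}
4\,(3n)^s\,2^{d(s-d)+\binom d2-dn}.
\end{equation}
In case (b) this is $O(n^{27}2^{-21n})$. In case (c), the finitely many types with $d<88$ contribute $O^*(2^{-22n})$. For the other types use $s\le2d$ and $s\le n$. The exponent of $2$ in \eqref{eq:axial} is at most
\[
d(s-d/2-n)\le d(3s/4-n)\le-dn/4 .
\]
So these types contribute at most $\sum_{d\ge88}8d\,(9n^22^{-n/4})^d=O^*(2^{-22n})$.
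\end{proof}

\subsection{Random graphs and the number of LU classes}

\begin{corollary}\label{cor:graph}
Let $\kappa=\sum_I2^{28-|I|}$, where $I$ runs over the affinely independent subsets of $Q$, including the empty set. The graph state of a uniformly random graph on $n$ labeled vertices is exceptional with probability
\[
\bigl(1+O(1/n)\bigr)\,\frac{2^{210}\kappa\,n^{28}}{|Sp_6(\F)|}\;2^{-21n}.
\]
\end{corollary}

\begin{proof}
Changing the diagonal of $\Gamma$ does not change the $H$-orbit of $\{(x,\Gamma x)\}$. So we may take $\Gamma$ to be a uniform symmetric matrix. This is the same as conditioning $L$ to contain no nonzero vector $(0,z)$. That event has probability $2^{n(n+1)/2}/N_n\ge1/\gamma$. Therefore \eqref{eq:pairs} and the second assertion of Theorem \ref{thm:main} remain valid, and only $\E Y$ must be recomputed.

A quadric subspace $D$ that contains a nonzero vector $(0,z)$ cannot lie in $L$. For any other $D$, the condition $D\subset L$ prescribes $\Gamma$ on a subspace of dimension $21$. The prescription is compatible with symmetry because $D$ is isotropic, and it has probability $2^{-21n+210}$.

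Let $I\subset Q$ be the set of qubits of $D$ whose axis is $(0,1)$. Then $D$ has no nonzero vector $(0,z)$ exactly when $I$ supports no nonzero word of $C^\perp$. This says that $I$ is affinely independent. So $\kappa$ takes the place of $3^{28}$.
\end{proof}

\begin{corollary}\label{cor:LU}
The number of LU classes of stabilizer states on $n$ qubits is $1-O^*(2^{-21n})$ times the number of LC classes, for both labeled and unlabeled qubits. In particular, \eqref{eq:introcount} and both formulas of Theorem \ref{thm:count} hold for LU classes.
\end{corollary}

\begin{proof}
Let $K$ be $H$ or $\widehat H$. An LU class that contains more than one $K$-orbit consists of exceptional states. So the two counts differ by at most the number of exceptional $K$-orbits, which is
\[
\frac{N_n}{|K|}\sum_{u\in K}\P(uL=L\text{ and }L\text{ is exceptional}).
\]
Polynomially many $u$ have $t(u)\le t_0$. By Theorem \ref{thm:main}, each of them contributes $O^*(2^{-21n})$ to the sum. The other terms are bounded by \eqref{eq:tail}.
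\end{proof}

\subsection{Further questions}

\begin{enumerate}
\item The results are asymptotic, and the error terms carry large powers of $n$. They do not describe the range just above $n=27$. How many exceptional classes are there on $27$ or $28$ qubits?

\item Stabilizer codes correspond to isotropic subspaces, and so to the other maximal parabolic subgroups of $G$. A local unitary map between two codes need not act as a Clifford operator on the encoded qubits. Which configuration is cheapest in that setting?

\item Corollary \ref{cor:graph} treats edge density $1/2$. In a sparse random graph, vectors of small support are much more likely to lie in the Lagrangian. How does the chance of an exceptional state vary with the density?
\end{enumerate}

\end{document}
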